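\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\cf}{cf}

\newcommand{\Nat}{\mathbf{N}}
\newcommand{\Int}{\mathbf{Z}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\oc}[1]{\mathopen{]} #1 \mathclose{]}}
\newcommand{\oo}[1]{\mathopen{]} #1 \mathclose{[}}

\begin{document}

\title[Homeomorphism groups of uncountable ordinals]{Homeomorphism groups of uncountable ordinals\\ as abstract groups}
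\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homeomorphism group of the first uncountable ordinal, stripped of its topology, has no nontrivial morphism to a metrisable group of density less than $2^{\aleph_1}$, has the fixed-point property on compact convex sets of weight less than $2^{\aleph_0}$, and has bounded orbits in all its isometric actions. Both cardinals are optimal. For an arbitrary ordinal, we prove automatic continuity, compute the least density of a nontrivial metrisable image, and decide whether all isometric actions are bounded.
\end{abstract}

\maketitle

\tableofcontents

The group $\Homeo(\omega_1)$ is a topological group for pointwise convergence, and Gheysens showed that it is a rather rigid one: its continuous morphisms to metrisable groups are trivial, it is amenable, and it is Roelcke-precompact, so that its continuous isometric actions have bounded orbits \cite[Th.~9, 16 and~13]{Gh1}. He extended the last two properties to all zero-dimensional scattered spaces in \cite{Gh2}.

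This paper determines how much of this rigidity is left when \emph{no continuity at all} is assumed. We prove the following about the abstract group $\Homeo(\omega_1)$.
\begin{itemize}
\item Any morphism to a metrisable group of density less than $2^{\aleph_1}$ is trivial. Indeed, any nontrivial metrisable image has a discrete simple quotient of cardinality $2^{\aleph_1}$ (Corollary~\ref{cor:omega}).
\item Any action by affine homeomorphisms on a nonempty compact convex set of weight less than $2^{\aleph_0}$ has a fixed point (Theorem~\ref{th:amen}).
\item Any isometric action on a metric space has bounded orbits (Theorem~\ref{th:bounded}).
\item There is no proper subgroup of countable index, and any subgroup of index $\aleph_1$ contains the fixator of a countable set (Corollary~\ref{cor:omega} and Theorem~\ref{th:index}).
\end{itemize}
These are theorems of ZFC. The bound $2^{\aleph_1}$ is attained by the group itself with the discrete topology, and the bound $2^{\aleph_0}$ by the example of Appendix~\ref{app:flow}.

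The methods apply to \emph{every} ordinal $X$. We show that any morphism from $\Homeo(X)$ to a separable group is continuous for the compact-open topology, taken on the one-point compactification if $X$ is not compact (Theorem~\ref{th:ac}). It follows that any action of $\Homeo(X)$ on a nonempty compact metrisable space preserves a probability measure. We also find exactly for which $X$ all isometric actions are bounded (Theorem~\ref{th:bounded}), and we read on the Cantor normal form of $X$ the least density of a nontrivial metrisable image of $\Homeo(X)$ (Theorem~\ref{th:all}). Some nonseparable variants are only proved under set-theoretic hypotheses, see Remark~\ref{rem:open}.

The closest earlier results are the following. Automatic continuity for \emph{countable} compact ordinals is due to Bestvina, Domat and Rafi \cite{BDR} and, as reported there, independently to Hern\'andez Hern\'andez, Hru\v{s}\'ak, Rosendal and Valdez. For the same ordinals and the compact-open topology, amenability was proved by Long \cite{Long}, and the boundedness of continuous isometric actions was decided in \cite{BDHL}. For abstract actions, Bhat, Chen, Mamun, Verbanac, Vergo and Vlamis \cite{BCMVVV} decided boundedness for the ordinals $\omega^{\alpha+1} \cdot n + 1$. None of this covers $\omega_1$, for which the opposite of our boundedness theorem has even been stated (Remark~\ref{rem:literature}).

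\section{Homeomorphisms of ordinal spaces}

Topological groups and compact spaces are Hausdorff. Morphisms and actions are not assumed to be continuous. The \emph{rank} of a point is its Cantor--Bendixson rank, and the rank of a nonempty compact open set is the largest rank of its points. A \emph{club} is a closed unbounded set. For a group $G$ of homeomorphisms, $G[A]$ is the subgroup of elements \emph{supported} in $A$, that is, fixing each point outside $A$.

For an ordinal $\gamma$, put $K_\gamma = \oc{0, \omega^\gamma}$ and $L_\gamma = \oo{0, \omega^\gamma}$; thus $L_0$ is empty. If $\gamma > 0$, then $K_\gamma$ is the one-point compactification of $L_\gamma$ and its \emph{top} $\omega^\gamma$ is its only point of rank $\gamma$. The two spaces therefore have the same homeomorphism group, which we call $G_\gamma$. Since $\omega^{\omega_1} = \omega_1$, we have $\Homeo(\omega_1) \simeq G_{\omega_1}$. We say that $\gamma > 0$ has \emph{countable type} if it is a successor or has cofinality $\omega$. The following standard facts are used freely.
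\begin{itemize}
\item A compact open subset of an ordinal, of rank $\gamma$ and with $n$ points of that rank, is homeomorphic to the sum $nK_\gamma$ of $n$ copies of $K_\gamma$ (see e.g.~\cite[\S~2]{BCMVVV}). Hence an infinite ordinal is homeomorphic to some $L_\gamma$ or to some
\[ X(\gamma, n, \beta) = nK_\gamma \sqcup L_\beta \qquad (\gamma \geq 1,\ 1 \leq n < \omega,\ 0 \leq \beta \leq \gamma). \]
As $L_\gamma$ and $X(\gamma, 1, 0)$ have the same group, it suffices to consider the spaces $X(\gamma, n, \beta)$.
\item Homeomorphisms of any number of pairwise disjoint intervals $\oc{a, b}$ can be glued, with the identity elsewhere, into a homeomorphism. Indeed, a point outside these intervals has a basis of invariant neighbourhoods.
\item A closed subset of an ordinal is homeomorphic to its order type. Hence a clopen subset of $L_\gamma$ is homeomorphic to $L_\gamma$ if and only if it has infinitely many points of rank $\geq \alpha$ for each $\alpha < \gamma$. We then call it \emph{full}. If the union of two clopen sets is full, so is one of them. A \emph{moiety} is a full set with full complement; $G_\gamma$ is transitive on moieties.
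\item If $\gamma$ has countable type, $L_\gamma$ is the sum of a sequence of compact open sets, any infinite union of which is full. Hence $L_\gamma \simeq L_\gamma \times \Nat$.
\end{itemize}

\subsection{Moieties}

In this subsection, $\gamma$ has countable type, $L = L_\gamma$ and $G = G_\gamma$. The three lemmas go back to Galvin \cite{Galvin} and Anderson \cite{Anderson}, and were adapted to successor $\gamma$ in \cite{BCMVVV}. We give the proofs because we need the limit case, as well as formulas that do not depend on $\gamma$. We write $[a, b] = aba^{-1}b^{-1}$.

\begin{lemma}\label{lem:galvin}
Let $L = A \sqcup B \sqcup C$ be a partition into full sets, $U = G[A \cup C]$ and $V = G[B \cup C]$. Then $G = UVU \cup VUV$.
\end{lemma}

\begin{proof}
Let $g \in G$. Up to exchanging $A$ and $B$, the set $C \cap g^{-1}(A \cup C)$ is full. Split it into two full sets and let $D$ be one of them. Then $A$, $D$ and $gD$ are moieties of $A \cup C$. Choose $u \in U$ with $uA = D$, and then $v \in U$ agreeing with $(gu)^{-1}$ on $gD$. We get $vgu \in V$.
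\end{proof}

\begin{lemma}\label{lem:words}
Let $M$ be a moiety and $(g_k)_{k \geq 0}$ a sequence in $G[M]$. There are $f, s, t \in G$ such that $g_k = [s^{-k} f s^k, t]$ for all $k$.
\end{lemma}

\begin{proof}
Identify $L$ with $M \times \Int^2$, the set $M$ being the slice $(0, 0)$. Let $s$ translate the slices by $(1, 0)$. Let $t$ send each slice $(0, j)$ to $(0, j+1)$ and fix the others. Let $f$ act as $g_k$ on the slice $(k, j)$ for $k, j \geq 0$, and trivially elsewhere. The commutator is trivial off the column $\{0\} \times \Int$. On this column, it is the product of $g_k$ on the slices $j \geq 0$ and of $g_k^{-1}$ on the slices $j \geq 1$.
\end{proof}

Call an element $g$ of a group \emph{dominant} if each element of the group is a product of three conjugates of elements of the form $[[a, g], b]$, hence of twelve conjugates of $g^{\pm 1}$. This notion suits direct products: if the coordinates of $g \in \prod_{j \in J} \Gamma_j$ are dominant for all $j \in J' \subseteq J$, then each element of $\prod_{j \in J'} \Gamma_j$ is such a product (take $a = 1$ in the other coordinates).

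\begin{lemma}\label{lem:anderson}
If $g \in G$ and $gM \cap M = \emptyset$ for some full set $M$, then $g$ is dominant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:galvin}, any element is a product of three elements supported in moieties. Each of them is conjugate to an element supported in a moiety of $M$, which can be written $[a, b]$ with $a, b \in G[M]$ by Lemma~\ref{lem:words}. Since $ga^{-1}g^{-1}$ commutes with $G[M]$, we have $[a, b] = [[a, g], b]$.
\end{proof}

\subsection{Subdivisions}

When $\gamma$ has uncountable cofinality, $L_\gamma$ has no moiety. Its homeomorphisms can instead be cut into pieces, thanks to the following variant of \cite[Prop.~4 and~7]{Gh1}.

\begin{lemma}\label{lem:club}
Let $x$ be a point of uncountable cofinality in an ordinal and $E$ a countable set of homeomorphisms fixing $x$. The set of all $y < x$ such that $E$ fixes $y$ and preserves $\oc{y, x}$ is a club of $x$.
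\end{lemma}

\begin{proof}
The set is closed by continuity. We may assume $E = E^{-1}$. Starting from any $y_0 < x$, choose an increasing sequence $(y_k)$ below $x$ such that $E$ maps $\oc{y_{k+1}, x}$ into $\oc{y_k, x}$, and let $y < x$ be its limit. The set $[y, x] = \bigcap_k \oc{y_k, x}$ is invariant. For $g \in E$, it follows that $y_k < g(y_{k+2}) < y$, hence $g(y) = y$.
\end{proof}

Assume that $\theta = \cf \gamma$ is uncountable. A \emph{subdivision} is a continuous, strictly increasing sequence $(y_\xi)_{\xi < \theta}$, cofinal in $\omega^\gamma$, with $y_0 = 0$ and $y_{\xi+1} = \omega^{\beta_\xi}$ for some $\beta_\xi$ of cofinality $\omega$. Its \emph{blocks} are the intervals $B_\xi = \oc{y_\xi, y_{\xi+1}} \simeq K_{\beta_\xi}$. For $S \subseteq \theta$, we consider the subgroups
\[ P_S = \prod_{\xi \in S} \Homeo(B_\xi) \leq G_\gamma \qquad \text{and} \qquad P = P_\theta. \]
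The points $y_\xi$, $\xi > 0$, can be chosen in any prescribed club, with $y_{\xi+1}$ as large as we wish once $y_\xi$ is known. By Lemma~\ref{lem:club}, \emph{any countable subset of $G_\gamma$ lies in $P$ for some subdivision}.

For any limit ordinal $\gamma$, let $N_\gamma \lhd G_\gamma$ be the group of those $g$ which, for some $\alpha < \gamma$, fix all the points of rank $\geq \alpha$.

\begin{proposition}\label{prop:dominant}
Let $\gamma$ be a limit ordinal.
\begin{enumerate}
\item If $\cf \gamma > \omega$ and $E \subseteq G_\gamma$ is countable, there is a subdivision such that $E \subseteq P$ and that no element of $E \setminus N_\gamma$ has a coordinate in $N_{\beta_\xi}$.
\item Each $g \in G_\gamma \setminus N_\gamma$ is dominant. Hence $N_\gamma$ contains all proper normal subgroups of $G_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $g \notin N_\gamma$. Consider the limit ordinals $\beta < \gamma$ such that the ranks of the points below $\omega^\beta$ moved by $g$ are cofinal in $\beta$. They form a club, and it suffices to take all the $\beta_\xi$ in these countably many clubs. Indeed, a point of rank $\alpha$ is at least $\omega^\alpha$, hence lies above $y_\xi$ when $\alpha < \beta_\xi$ is large.

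(2) Assume first that $\cf \gamma = \omega$. Taking small neighbourhoods of moved points of high rank, choose inductively compact open sets $D_k$, with ranks tending to $\gamma$, such that $D_k \cap gD_k = \emptyset$ and that the sets $D_k \cup gD_k$ are pairwise disjoint and converge to the top. Lemma~\ref{lem:anderson} applies to $M = \bigcup_k D_k$. If $\cf \gamma > \omega$ and $h \in G_\gamma$, apply (1) to $\{g, h\}$. By the first case, $g$ is dominant in $P$, which contains $h$.
\end{proof}

Let $\tau = \tau(\gamma)$ be the last term of the Cantor normal form of $\gamma$, without its coefficient. Thus $\tau$ is a power of $\omega$ and $\alpha + \tau = \gamma$ for all large $\alpha < \gamma$. For these $\alpha$, the derived space $L_\gamma^{(\alpha)}$ is homeomorphic to $L_\tau$.

For $S \subseteq \gamma$, let $t_S \in G_\gamma$ exchange $\oc{\omega^\alpha, \omega^\alpha \cdot 2}$ and $\oc{\omega^\alpha \cdot 2, \omega^\alpha \cdot 3}$ monotonically for each $\alpha \in S$. Then $t_S t_T = t_{S \sd T}$. If $\gamma$ is a limit, $t_S$ lies in $N_\gamma$ exactly when $S$ is bounded. In that case, $\gamma$ contains $\abs{\tau}$ disjoint cofinal subsets: list the pairs $(i, \alpha)$, with $i < \abs{\tau}$ and $\alpha < \gamma$ large, in order type $\abs{\tau}$, and put each time a new point above $\alpha$ in the $i$-th set. As $L_\tau$ has cardinality $\abs{\tau}$, we conclude that
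\begin{equation}\label{eq:card}
\abs{G_\gamma / N_\gamma} = 2^{\abs{\tau(\gamma)}}.
\end{equation}

\subsection{Germs}\label{sec:germs}

Let $x$ be a point of rank $\delta > 0$ in a compact ordinal, let $V \simeq K_\delta$ be a clopen neighbourhood of $x$, and let $g$ be a homeomorphism fixing $x$. All the points of the compact open set $V \sd gV$ have rank $< \delta$. If $\delta = \alpha + 1$, the \emph{flux} of $g$ at $x$ (cf.~\cite{BCMVVV}) is
\[ \chi_x(g) = \#(V \setminus gV) - \#(gV \setminus V), \]
where $\#$ counts the points of rank $\alpha$. It does not depend on $V$ and defines a morphism from the stabiliser of $x$ to $\Int$. If $\delta$ is a limit, we set $\chi_x = 0$.

\begin{lemma}\label{lem:germ}
If $\chi_x(g) = 0$, then $g$ agrees near $x$ with a homeomorphism supported in any given neighbourhood $U$ of $x$.
\end{lemma}

\begin{proof}
We may assume that $U$ is a clopen copy of $K_\delta$ containing $V \cup gV$. Let $\alpha$ be the predecessor of $\delta$ if there is one. Otherwise, let $\alpha < \delta$ exceed the ranks of all the points of $U \setminus V$ and $U \setminus gV$. Shrink $V$ by removing a clopen copy of $K_\alpha$. Now $U \setminus V$ and $U \setminus gV$ have rank $\alpha$ and the same number of points of that rank, hence are homeomorphic. Thus $g|_V$ extends to a homeomorphism of $U$.
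\end{proof}

For $X = X(\gamma, n, \beta)$, put $\widehat X = X$ if $\beta = 0$ and $\widehat X = nK_\gamma \sqcup K_\beta = X \cup \{\infty\}$ otherwise. We view $\Homeo(X)$ inside $\Homeo(\widehat X)$. The tops of the summands of $\widehat X$ are the \emph{special points}. The elements fixing all of them form the \emph{pure} subgroup of $\Homeo(X)$, with quotient $\Sym(n)$.

If $A \simeq K_\delta$ is a summand of $\widehat X$ and some other summand is $K_\gamma$, then the latter absorbs $K_\alpha$ for any $\alpha < \delta$. Hence some pure homeomorphism maps $A$ onto $A$ minus a copy of $K_\alpha$. We call it a \emph{transfer}. If $\delta = \alpha + 1$, it has flux $1$ at the top of $A$.

\section{Rigidity without continuity}

A \emph{length} on a group $\Gamma$ is a symmetric subadditive function $\ell \geq 0$ with $\ell(1) = 0$. For $Q \subseteq \Gamma$, we write $\norm{Q} = \sup \ell(Q)$. The letter $\lambda$ always denotes an infinite cardinal. We say that $\ell$ has \emph{density at most $\lambda$} if the pseudometric $\ell(g^{-1}h)$ has a dense set of cardinality at most $\lambda$. This passes to subgroups and yields a \emph{pigeonhole principle}: for any $\eps > 0$ and any family $(g_a)$ with more than $\lambda$ indices, there are $a \neq b$ such that $\ell(g_a^{-1} g_b) < \eps$.

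\subsection{Quotients}

To a morphism $\phi$ with values in a metrisable group $H$, we associate the length $\ell(g) = d(1, \phi(g))$, where $d$ is a compatible left-invariant metric on $H$. Metrisability is exploited through the following observation.

\begin{lemma}\label{lem:balanced}
Let $\phi$ be a morphism from a product $\prod_{i < \omega_1} \Gamma_i$ to a metrisable group. Then some factor $\Gamma_i$ is \emph{balanced}: for each $\eps > 0$, there is $\eps' > 0$ such that $\ell(hgh^{-1}) \leq \eps$ whenever $g, h \in \Gamma_i$ and $\ell(g) < \eps'$.
\end{lemma}

\begin{proof}
If not, infinitely many factors $\Gamma_{i_1}, \Gamma_{i_2}, \dots$ fail for the same $\eps$. Choose $g_k, h_k \in \Gamma_{i_k}$ with $\ell(g_k) < 1/k$ and $\ell(h_k g_k h_k^{-1}) > \eps$, and let $h$ have coordinates $h_k$. Then $\phi(g_k)$ tends to $1$ but $\phi(h)\phi(g_k)\phi(h)^{-1}$ does not, which is absurd.
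\end{proof}

\begin{theorem}\label{th:dichotomy}
Let $\cf \gamma > \omega$ and let $\phi$ be a nontrivial morphism from $G_\gamma$ to a metrisable group $H$. Then $\phi^{-1}(V) \subseteq N_\gamma$ for some identity neighbourhood $V$ of $H$. In particular, $H$ has density at least $2^{\abs{\tau(\gamma)}}$.
\end{theorem}

\begin{proof}
Assume on the contrary that $\phi(g_k) \to 1$ for some elements $g_k \notin N_\gamma$, and choose a subdivision for $E = \{g_k\}$ as in Proposition~\ref{prop:dominant}(1). Splitting $\theta$ into $\aleph_1$ cofinal sets, we get from Lemma~\ref{lem:balanced} a cofinal $S \subseteq \theta$ such that $P_S$ is balanced.

We define an involution $a \in P_S$ block by block. Let $\xi \in S$ and let $(k(m))_m$ be a sequence taking each value infinitely often. As in the proof of Proposition~\ref{prop:dominant}(2), choose compact open sets $D_m \subseteq B_\xi$, with ranks tending to $\beta_\xi$, such that $D_m \cap g_{k(m)} D_m = \emptyset$ and that the sets $D_m \cup g_{k(m)} D_m$ are pairwise disjoint and converge to the top of $B_\xi$. Shrinking them, we may assume that $D_m \simeq 2K_{\alpha_m}$ with $\alpha_m \to \beta_\xi$. Let $a$ exchange the two halves of each $D_m$ and fix the rest of $B_\xi$.

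The element $c_k = a g_k^{-1} a g_k$ lies in $P_S$, and it agrees with $a$ on $D_m$ whenever $k(m) = k$. By Proposition~\ref{prop:dominant}(2), all its coordinates over $S$ are dominant. Moreover, $\ell(c_k) \to 0$. Since $P_S$ is balanced, $\norm{P_S} \leq 12 \eps$ for each $\eps > 0$, so that $P_S \subseteq \ker \phi$. As $S$ is cofinal, $P_S$ is not contained in $N_\gamma$. Hence $\phi$ is trivial, a contradiction.

The images of distinct cosets of $N_\gamma$ are therefore uniformly separated, and the last claim follows from \eqref{eq:card}.
\end{proof}

\begin{corollary}\label{cor:omega}
The image of a nontrivial morphism from $\Homeo(\omega_1)$ to a metrisable group has an open normal subgroup whose quotient is simple of cardinality $2^{\aleph_1}$. Any morphism from $\Homeo(\omega_1)$ to a metrisable group of density less than $2^{\aleph_1}$, or to a separable topological group, is trivial. No proper subgroup of $\Homeo(\omega_1)$ has countable index.
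\end{corollary}

\begin{proof}
The open subgroup is $\phi(N_{\omega_1})$. A separable group embeds into a product of separable metrisable groups by Guran's theorem \cite[\S~3.4]{AT}. Lastly, a subgroup of countable index yields a morphism to $\Sym(\Nat)$.
\end{proof}

This contains \cite[Th.~9 and Prop.~10]{Gh1}, since the fixator of a finite set is never contained in $N_{\omega_1}$.

\subsection{Automatic continuity}

The next two lemmas follow the scheme of Dixon, Neumann and Thomas \cite{DNT} and of Rosendal and Solecki \cite{RS}, which is also that of \cite{BDR}. The points of uncountable cofinality will require other arguments.

\begin{lemma}\label{lem:moiety}
Let $\ell$ be a length of density at most $\lambda$ on $\Gamma = \prod_{j \in J} G_{\gamma_j}$, where each $\gamma_j$ has countable type, and let $\eps > 0$.
\begin{enumerate}
\item If $\lambda < 2^{\aleph_0}$, there are moieties $M_j$ such that $\norm{\prod_{j \in J} G_{\gamma_j}[M_j]} \leq \eps$.
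\item If $J = \omega_1$ and $\lambda < 2^{\aleph_1}$, the same holds after discarding countably many indices.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), let $I = \Nat$ and $J_i = J$. In case (2), let $I = \omega_1$ and $J_i = \omega_1 \setminus i$. In both cases, $2^{\abs{I}} > \lambda$ and each $j$ belongs to countably many $J_i$. For each $j$, we can thus assign to these $i$ distinct slices $Y_{j,i}$ of $L_{\gamma_j} \simeq L_{\gamma_j} \times \Nat$. Let $\Gamma$ act on $\bigsqcup_j L_{\gamma_j}$, and put $Y_i = \bigsqcup_{j \in J_i} Y_{j,i}$ and $\Gamma_i = \Gamma[Y_i]$.

For some $i$, each element of $\Gamma_i$ agrees on $Y_i$ with an element of $\Gamma$ of length $< \eps$. Otherwise, pick a counterexample $g_i \in \Gamma_i$ for each $i$ and put $g_S = \prod_{i \in S} g_i$ for $S \subseteq I$. There are $S \neq T$ with $\ell(g_S^{-1} g_T) < \eps$ and, by symmetry, some $i \in T \setminus S$. But $g_S^{-1} g_T$ agrees with $g_i$ on $Y_i$.

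Fix such an $i$ and cut each $Y_{j,i}$ into slices again. For $i' \in I$, let $s_{i'} \in \Gamma_i$ be an involution exchanging two slices of $Y_{j,i}$ for each $j \in J_i \cap J_{i'}$, different indices $i'$ using different slices. By the pigeonhole principle, $s = \prod_{i' \in S} s_{i'}$ has length $< \eps$ for some nonempty $S \subseteq I$. By the choice of $i$, all the conjugates of $s$ in $\Gamma_i$ have length $< 3\eps$. Let $i' \in S$ and $J' = J_i \cap J_{i'}$. By Lemma~\ref{lem:anderson}, the coordinate of $s$ in $\Homeo(Y_{j,i})$ is dominant for each $j \in J'$. Hence $\norm{\prod_{j \in J'} \Homeo(Y_{j,i})} \leq 36 \eps$, which suffices.
\end{proof}

\begin{lemma}\label{lem:countable}
Let $\gamma$ have countable type and let $\ell$ be a length of density at most $\lambda < 2^{\aleph_0}$ on $G = G_\gamma$. For each $\eps > 0$, there is a compact open set $C \subseteq L_\gamma$ such that $\norm{G[L_\gamma \setminus C]} \leq \eps$.
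\end{lemma}

\begin{proof}
Let $M$ be a moiety with $\norm{G[M]} \leq \eps$. Split it into full sets $M_1$ and $M_2$ and put $R = L_\gamma \setminus M_1$. Write $M_1$ as a sum of compact open sets $D_k$ such that $D_S = \bigcup_{k \in S} D_k$ is full for each infinite $S \subseteq \Nat$. Let $g_S$ be an involution exchanging $R$ and $D_S$ and fixing the rest.

There are $2^{\aleph_0}$ infinite subsets of $\Nat$ with pairwise finite intersections, so two of them satisfy $\ell(g_S g_T) < \eps$. The set $C = g_T D_{S \cap T} \subseteq R$ is compact open, and $g_S g_T$ maps $R \setminus C$ onto $D_{T \setminus S} \subseteq M$. Hence $\norm{G[R \setminus C]} \leq 3 \eps$. Lemma~\ref{lem:galvin}, applied to the partition of $L_\gamma \setminus C$ into $M_1$, $L_\gamma \setminus (M \cup C)$ and $M_2 \setminus C$, gives $\norm{G[L_\gamma \setminus C]} \leq 7 \eps$.
\end{proof}

Let now $\theta = \cf \gamma$ be uncountable and let $\ell$ be a length of density at most $\lambda$ on $G_\gamma$. We say that $\ell$ \emph{vanishes at the top} if it vanishes on $G_\gamma[\,\oo{y, \omega^\gamma}\,]$ for some $y < \omega^\gamma$. Given a subdivision, define for $S \subseteq \theta$
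\[ \nu(S) = \min_{\eta < \theta} \norm{P_{S \setminus \eta}} \in [0, \infty]. \]
The minimum exists because $\theta$ is regular and uncountable. The function $\nu$ is monotone, finitely subadditive, and zero on bounded sets.

\begin{lemma}\label{lem:reduction}
If $\nu(\theta) = 0$ for every subdivision, then $\ell$ vanishes at the top.
\end{lemma}

\begin{proof}
Otherwise, for each $y$, some $g$ of positive length is supported above $y$. It lies in $P$ for some subdivision. By hypothesis, replacing its coordinates of large index by the identity does not change its length, so we may assume that its support is bounded. We can therefore build a subdivision each block of which supports an element of positive length. For this subdivision, $\nu(\theta) > 0$.
\end{proof}

\begin{lemma}\label{lem:functions}
Assume that $\lambda < 2^{\aleph_0}$, or that $\theta = \omega_1$ and $\lambda < 2^{\aleph_1}$. Fix a subdivision and an infinite cardinal $\kappa$ such that $\beta_\xi + \kappa \leq \beta_{\xi+1}$ for all $\xi$ (for instance, $\kappa = \omega$). For any $\eps > 0$ and any family of maps $f_a \colon \theta \to \kappa$ with more than $\lambda$ indices, there are $a \neq b$ such that $\nu(\{\xi : f_a(\xi) \neq f_b(\xi)\}) \leq \eps$.
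\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moiety}, there are $\eta < \theta$ and moieties $M_\xi$ of $B_\xi \setminus \{y_{\xi+1}\}$ such that $Q = \prod_{\xi \geq \eta} \Homeo(M_\xi)$ satisfies $\norm{Q} \leq \eps$. Since $\omega^{\beta_\xi} \cdot \kappa \leq \omega^{\beta_{\xi+1}}$, the set $M_{\xi+1}$ contains disjoint clopen copies $B_{\xi, i}$ of $B_\xi$, for $i < \kappa$. Let $J_0$ and $J_1$ be the sets of even and of odd ordinals in $\theta \setminus \eta$. For $e = 0, 1$, let $g_{a,e}$ be an involution exchanging $B_\xi$ and $B_{\xi, f_a(\xi)}$ for each $\xi \in J_e$ and fixing the rest. It is a homeomorphism, as the intervals $B_\xi \cup B_{\xi+1}$, $\xi \in J_e$, are disjoint.

The pigeonhole principle in $G_\gamma \times G_\gamma$ gives $a \neq b$ such that $\ell(g_{a,e} g_{b,e}) < \eps$ for both values of $e$. Let $S = \{\xi : f_a(\xi) \neq f_b(\xi)\}$. For $\xi \in S \cap J_e$, the element $g_{a,e} g_{b,e}$ maps $B_\xi$ onto $B_{\xi, f_b(\xi)} \subseteq M_{\xi+1}$. It thus conjugates $P_{S \cap J_e}$ into $Q$. Hence $\nu(S) \leq 6 \eps$.
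\end{proof}

We shall use Ulam's theorem in the following form \cite[Ch.~10]{Jech}. Suppose that a cardinal $\theta$ carries a proper $\sigma$-ideal which contains the singletons, and that any disjoint family of subsets of $\theta$ outside this ideal is countable. Then there is a weakly inaccessible cardinal $\leq \theta$.

\begin{proposition}\label{prop:top}
If $\lambda < 2^{\aleph_0}$ and there is no weakly inaccessible cardinal $\leq \min(\lambda, \theta)$, then $\ell$ vanishes at the top.
\end{proposition}

\begin{proof}
We check that $\nu(\theta) = 0$ for a given subdivision. Assume first that $\theta > \lambda^+$, so that $\beta + \lambda^+ < \gamma$ for all $\beta < \gamma$. Passing to a sparser subdivision only enlarges $P$, hence we may assume that $\beta_\xi + \lambda^+ \leq \beta_{\xi+1}$ for all $\xi$. Lemma~\ref{lem:functions}, applied to the constant maps $\theta \to \lambda^+$, gives $\nu(\theta) = 0$.

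Assume now that $\theta \leq \lambda^+$. There is then no weakly inaccessible cardinal $\leq \theta$. Let $(S_k)$ be a decreasing sequence of subsets of $\theta$ with empty intersection, and let $k(\xi)$ be the least $k$ such that $\xi \notin S_k$. For $r \in \{0, 1\}^\Nat$, let $f_r(\xi)$ be the initial segment of $r$ of length $k(\xi)$. These maps take their values in a fixed countable set, and if $r(k) \neq r'(k)$, then $f_r$ and $f_{r'}$ differ at each point of $S_k$. By Lemma~\ref{lem:functions}, $\nu(S_k) \to 0$.

It follows that the $\nu$-null sets form a $\sigma$-ideal. It follows as well that $\nu$ tends to $0$ along any sequence of disjoint sets, so that a disjoint family of non-null sets is countable. By Ulam's theorem, the ideal is not proper.
\end{proof}

A topological group is \emph{$\lambda$-narrow} if it is covered by $\lambda$ translates of any identity neighbourhood; this holds if it has a dense subset of cardinality at most $\lambda$. By the \emph{compact-open topology} on $\Homeo(X)$, we mean the one inherited from $\Homeo(\widehat X)$. Its basic identity neighbourhoods are the subgroups preserving each piece of a finite clopen partition of $\widehat X$.

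\begin{theorem}\label{th:ac}
For any ordinal $X$, any morphism from $\Homeo(X)$ to a separable topological group is continuous for the compact-open topology.

More generally, this holds for morphisms to $\lambda$-narrow groups, provided that $\lambda < 2^{\aleph_0}$ and that there is no weakly inaccessible cardinal $\leq \min(\lambda, \abs{X})$.
\end{theorem}

The last proviso is automatic when $\lambda = \aleph_0$ or $X = \omega_1$.

\begin{proof}
Any identity neighbourhood of a topological group contains a ball for some continuous length \cite[\S~3.3]{AT}. If the group is $\lambda$-narrow, the pull-back of this length has density at most $\lambda$. It thus suffices to prove the following: for any length of density at most $\lambda$ and any $\eps > 0$, some open subgroup $U$ satisfies $\norm{U} \leq \eps$.

This property passes to finite products, and from an open subgroup to the whole group. Since the product of the groups of the summands of $\widehat X$ is open in $\Homeo(X)$, it is enough to prove it for the groups $G_\gamma$ with $\omega^\gamma \leq X$. We argue by induction, $G_0$ being trivial. Lemma~\ref{lem:countable} or Proposition~\ref{prop:top} gives a compact open set $C \subseteq L_\gamma$ with $\norm{G_\gamma[L_\gamma \setminus C]} \leq \eps/2$. As $C$ is empty or has rank $< \gamma$, the induction hypothesis gives an open subgroup $U'$ of $\Homeo(C)$ with $\norm{U'} \leq \eps/2$. Take $U = U' \times G_\gamma[L_\gamma \setminus C]$.
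\end{proof}

\subsection{Subgroups of small index}

For $\omega_1$, one can go past the continuum at the price of replacing open subgroups by fixators of countable sets. Call a family of uncountable subsets of $\omega_1$ \emph{almost disjoint} if its pairwise intersections are countable. Such a family of cardinality $\aleph_2$ always exists \cite[Ch.~9]{Jech}. Baumgartner \cite{Baumgartner} proved that there is one of cardinality $2^{\aleph_1}$ if $2^{\aleph_0} < \min(2^{\aleph_1}, \aleph_{\omega_1})$. The following result is an analogue of the theorems of \cite{DNT} on uncountable symmetric groups.

\begin{theorem}\label{th:index}
Assume that $\lambda < 2^{\aleph_0}$ or that there is an almost disjoint family of cardinality $\lambda^+$. Then any length of density at most $\lambda$ on $\Homeo(\omega_1)$ vanishes on the fixator of a countable set, and any subgroup of index at most $\lambda$ contains such a fixator.

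This applies to $\lambda = \aleph_1$. If $2^{\aleph_0} < \aleph_{\omega_1}$ or $2^{\aleph_0} = 2^{\aleph_1}$, it applies to all $\lambda < 2^{\aleph_1}$.
\end{theorem}

\begin{proof}
The indicator function of the complement of a subgroup is a length, so only the first claim needs a proof. By Proposition~\ref{prop:top}, we may assume that there is an almost disjoint family $\mathcal A$ of cardinality $\lambda^+$; in particular, $\lambda < 2^{\aleph_1}$. We may also assume that its members consist of successor ordinals.

We first show that \emph{for any subdivision, some club of indices is $\nu$-null}. Given $\eps$, let $\eta$, $M_\xi$ and $Q$ be as in the proof of Lemma~\ref{lem:functions}. For $A \in \mathcal A$, let $C_A$ be the club of the limit points of $A$ above $\eta$ and, for $\xi \in C_A$, let $A(\xi)$ be the first element of $A$ above $\xi$. Let $g_A$ be an involution exchanging $B_\xi$ with a compact open subset of $M_{A(\xi)}$ for each $\xi \in C_A$, and fixing the rest. It is a homeomorphism, as the intervals $\oc{y_\xi, y_{A(\xi)+1}}$ are disjoint. Choose $A \neq A'$ with $\ell(g_A g_{A'}) < \eps$. For large $\xi \in C_{A'}$, the successor ordinal $A'(\xi)$ is outside $A \cup C_A$, hence $g_A g_{A'}$ maps $B_\xi$ into $M_{A'(\xi)}$. Thus $\nu(C_{A'}) \leq 3 \eps$. The intersection of these clubs for $\eps = 1, 1/2, 1/3, \dots$ is a null club.

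Now fix a subdivision $(y_\xi)$ and its function $\nu$. We argue as in the classical construction of regularising families for ultrafilters without a least function (cf.~\cite{Kanamori}). Viewing subdivisions as subsets of $\omega_1$, we build a decreasing sequence $(D_i)_{i < \omega_1}$ of them, starting from the given one. At limit stages, take any subdivision inside the intersection of the previous ones. Given $D_i$, choose a club of its blocks that is null for $D_i$, and take the nonzero points of $D_{i+1}$ among the left endpoints of these blocks.

Let $\pi_i(\xi) = \max(D_i \cap [0, y_\xi])$, which is the left endpoint of the block of $D_i$ containing $B_\xi$, and let
\[ Z_i = \{\xi : \pi_{i+1}(\xi) = \pi_i(\xi)\}. \]
For large $\xi \in Z_i$, the block $B_\xi$ lies in one of the chosen blocks of $D_i$, of large index. Hence $\nu(Z_i) = 0$. On the other hand, $(\pi_i(\xi))_i$ is a nonincreasing sequence of ordinals, so $F_\xi = \{i : \xi \notin Z_i\}$ is finite.

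Number the subsets of each $F_\xi$ and, for $T \subseteq \omega_1$, let $f_T(\xi) \in \Nat$ be the number of $T \cap F_\xi$. If $i \in T \sd T'$, then $f_T$ and $f_{T'}$ differ at each point outside $Z_i$. By Lemma~\ref{lem:functions}, for each $\eps > 0$ there is $i$ with $\nu(\omega_1 \setminus Z_i) \leq \eps$. Thus $\nu(\omega_1) = 0$, and Lemma~\ref{lem:reduction} concludes the proof.
\end{proof}

\subsection{Bounded orbits}

A group is \emph{strongly bounded} if all its isometric actions on metric spaces have bounded orbits or, equivalently, if all its lengths are bounded. This property is stable under finite products. It holds for a group if and only if it holds for a given subgroup of finite index (for one direction, induce the action). It also holds as soon as each countable subset lies in a strongly bounded subgroup.

\begin{theorem}\label{th:bounded}
The group $\Homeo(X(\gamma, n, \beta))$ is strongly bounded if and only if both of the following conditions hold:
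\begin{enumerate}
\item $n = 1$ or $\cf \gamma > \omega$;
\item $\beta = 0$ or $\cf \beta > \omega$.
\end{enumerate}
In particular, all the groups $G_\gamma$, among which $\Homeo(\omega_1)$, are strongly bounded.
\end{theorem}

\begin{proof}
Consider first a product $\Gamma = \prod_j G_{\gamma_j}$, each $\gamma_j$ being of countable type. By Lemma~\ref{lem:galvin}, $\Gamma = UVUV$, where $U$ and $V$ are of the form $\prod_j G_{\gamma_j}[M_j]$ for some moieties $M_j$. By Lemma~\ref{lem:words}, applied in each coordinate, any length on $\Gamma$ grows at most linearly along \emph{any} sequence of $U$. It is therefore bounded on $U$, and likewise on $V$. Thus $\Gamma$ is strongly bounded. Thanks to subdivisions, so is $G_\gamma$ for every $\gamma$.

Assume (1) and (2). All the special points, except perhaps the top of the first summand, then have uncountable cofinality. Let $E$ be a countable set of pure homeomorphisms. By Lemma~\ref{lem:club}, each summand but the first has an $E$-invariant clopen final segment. The complement of these segments is invariant and homeomorphic to $K_\gamma$. Hence $E$ lies in a finite product of copies of $G_\gamma$ and $G_\beta$, and the pure subgroup is strongly bounded.

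If (1) or (2) fails, $\widehat X$ has a summand $A \simeq K_\delta$, with $\delta$ of countable type, and another summand $K_\gamma$. We use the same obstructions as \cite{BCMVVV, BDHL}. If $\delta$ is a successor, the flux at the top of $A$ maps the pure subgroup onto $\Int$. Otherwise, let $(\delta_k)_{k \geq 0}$ increase to $\delta$ and let $\ell(g)$ be the least $k$ such that $A \sd gA$ has no point of rank $\geq \delta_k$. This is a length on the pure subgroup, and it is unbounded on the transfers of Section~\ref{sec:germs}.
\end{proof}

\subsection{Amenability}

Compact convex sets are taken in locally convex spaces. The passage from automatic continuity to fixed points of the abstract group is borrowed from \cite{RS}.

\begin{theorem}\label{th:amen}
Let $X$ and $\lambda$ be as in Theorem~\ref{th:ac}: for instance, $X$ is any ordinal and $\lambda = \aleph_0$, or $X = \omega_1$ and $\lambda < 2^{\aleph_0}$. Any action of $\Homeo(X)$ by homeomorphisms on a nonempty compact space $Z$ of weight at most $\lambda$ preserves a Radon probability measure. If $Z$ is convex and the action is affine, there is a fixed point.
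\end{theorem}

\begin{proof}
The compact-open topology of $\Homeo(Z)$ has weight at most $\lambda$. By Theorem~\ref{th:ac}, the action is thus continuous for the compact-open topology of $\Homeo(X)$. It remains to see that this topological group is amenable; the fixed point is then the barycentre of an invariant measure. For countable compact $X$, this is in \cite{Long}. In general, finite $X$ being trivial, we treat $X = X(\gamma, n, \beta)$ by induction on $\gamma$.

Let $H_0$ be the pure subgroup, $H_1 \lhd H_0$ the common kernel of the fluxes at the special points, and $H_2 \leq H_1$ the group of elements that are trivial near the special points. Being a directed union of groups $\Homeo(C)$ with $C$ compact open of rank $< \gamma$, the group $H_2$ is amenable. It is dense in $H_1$. Indeed, by Lemma~\ref{lem:germ}, any $g \in H_1$ agrees near the special points with some $h$ preserving each piece of a given finite clopen partition, and $h^{-1} g \in H_2$. Hence $H_1$ is amenable. Finally, $H_1$ is open, $H_0/H_1$ is abelian and $\Homeo(X)/H_0$ is finite. (For the stability properties used here, see \cite[\S~4]{Rickert}.)
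\end{proof}

\section{Metrisable images for an arbitrary ordinal}

For an infinite ordinal $X$, let $m(X)$ be the least infinite cardinal $\lambda$ such that $\Homeo(X)$ has a nontrivial morphism to a metrisable group of density at most $\lambda$. By Corollary~\ref{cor:omega}, $m(\omega_1) = 2^{\aleph_1}$. For $\gamma > 0$ and $\tau = \tau(\gamma)$, put
\[
\mu(\gamma) = \begin{cases}
\aleph_0 & \text{if $\tau$ is countable,} \\
2^{<\tau} & \text{if $\tau$ is an uncountable cardinal of cofinality $\omega$,} \\
2^{\abs{\tau}} & \text{otherwise,}
\end{cases}
\]
where $2^{<\tau}$ is the supremum of $2^\kappa$ over the cardinals $\kappa < \tau$. We need a substitute for Theorem~\ref{th:dichotomy} in countable cofinality.

\begin{lemma}\label{lem:singular}
Assume that $\cf \gamma = \omega$ and that $\tau = \tau(\gamma)$ is uncountable. Let $\kappa \leq \tau$ be an infinite cardinal and $\phi$ a morphism from $G_\gamma$ to a metrisable group of density less than $2^\kappa$. If $\kappa < \tau$, or if $\phi$ kills the compactly supported homeomorphisms of $L_\gamma$, then $\phi$ is trivial.
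\end{lemma}

\begin{proof}
As $\cf \tau = \omega$, we have $\tau > \omega_1$. Choose a nondecreasing sequence of infinite cardinals $\kappa_k < \tau$ with supremum $\kappa$, constant if $\kappa < \tau$. Choose then a sequence $(\alpha_k)$ increasing to $\gamma$ such that $\beta_k = \alpha_k + \kappa_k$ satisfies $\beta_k + \omega_1 \leq \alpha_{k+1}$. The intervals
\[ \oc{\omega^{\beta_k} \cdot i,\ \omega^{\beta_k} \cdot (i+1)} \qquad (k \in \Nat,\ 0 < i < \omega_1) \]
are pairwise disjoint. Grouping them according to $i$, we see that $G_\gamma$ contains the product of $\aleph_1$ copies of $\prod_k G_{\beta_k}$, none of which lies in $N_\gamma$. By Lemma~\ref{lem:balanced}, one copy $Q$ is balanced.

Since $\tau(\beta_k) = \kappa_k$, there are disjoint cofinal subsets $S_{k, \zeta}$ of $\beta_k$, for $\zeta < \kappa_k$. For $A \subseteq \kappa$, let $f_A \in Q$ have $k$-th coordinate $t_S$, where $S = \bigcup_{\zeta \in A \cap \kappa_k} S_{k, \zeta}$. Then $f_A^{-1} f_{A'} = f_{A \sd A'}$. By the pigeonhole principle, there are nonempty sets $A$ for which $\ell(f_A)$ is arbitrarily small. By Proposition~\ref{prop:dominant}, the $k$-th coordinate of $f_A$ is dominant as soon as $A$ meets $\kappa_k$. If $\kappa < \tau$, this holds for all $k$. Otherwise, it holds for all but finitely many $k$, and the remaining factors lie in $\ker \phi$ by hypothesis. In both cases, $\norm{Q} = 0$ because $Q$ is balanced. Hence $\ker \phi \not\subseteq N_\gamma$ and $\phi$ is trivial.
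\end{proof}

\begin{theorem}\label{th:all}
For $X = X(\gamma, n, \beta)$, we have
\[
m(X) = \begin{cases}
\aleph_0 & \text{if $n \geq 2$ or $\beta$ is a successor,} \\
\mu(\gamma) & \text{if $n = 1$ and $\beta = 0$,} \\
\min\left(\mu(\gamma), 2^{\abs{\tau(\beta)}}\right) & \text{if $n = 1$ and $\beta > 0$ is a limit.}
\end{cases}
\]
In particular, for an uncountable cardinal $\kappa$, $m(\kappa)$ is $2^\kappa$ if $\cf \kappa > \omega$ and $2^{<\kappa}$ otherwise.
\end{theorem}

\begin{proof}
In the first case, $\Homeo(X)$ maps onto $\Sym(n)$ or, via $\chi_\infty$, onto $\Int$. Assume now that we are in one of the other two, and write $\tau = \tau(\gamma)$.

\emph{Upper bounds.} For large $\alpha < \gamma$, the subspace $Y = X^{(\alpha)} \setminus X^{(\gamma)}$ is a sum of one or two copies of $L_\tau$, and $\Homeo(X)$ acts nontrivially on it. If $\tau$ is countable, $\Sym(Y)$ is a Polish group. If not, it is a discrete group of cardinality $2^{\abs{\tau}}$. If $\tau$ is an uncountable cardinal of cofinality $\omega$, then $Y$ is an increasing union of compact open sets $C_k$ of cardinality $< \tau$. Since a homeomorphism maps each $C_k$ into some $C_l$, the fixators of these sets define a metrisable group topology on $\Homeo(Y)$, and each has index at most $\sum_l \abs{C_l}^{\abs{C_k}} \leq 2^{<\tau}$. In all cases, $m(X) \leq \mu(\gamma)$.

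If $\beta > 0$ is a limit and $\alpha < \beta$ is large, consider the germs at $\infty$ of the restrictions of homeomorphisms to $X^{(\alpha)}$. They form a quotient of $\Homeo(X)$, which is nontrivial because of the elements $t_S$ of $G_\beta$. Each germ is represented by a partial self-map of $L_\beta^{(\alpha)}$. Hence $m(X) \leq 2^{\abs{\tau(\beta)}}$.

\emph{Lower bounds.} Let first $\beta = 0$, so that $\Homeo(X) = G_\gamma$. There is nothing to prove if $\tau$ is countable, and Theorem~\ref{th:dichotomy} applies if $\cf \gamma > \omega$. In the remaining case, any $\lambda < \mu(\gamma)$ is less than $2^\kappa$ for some infinite cardinal $\kappa < \tau$, and Lemma~\ref{lem:singular} applies.

Let now $\beta > 0$ be a limit and let $\phi$ be a morphism to a metrisable group of density at most $\lambda < \min(\mu(\gamma), 2^{\abs{\tau(\beta)}})$. Any compact subset of $X$ lies in a clopen copy of $K_\gamma$. By the previous case, $\phi$ kills all compactly supported homeomorphisms, so that $\phi(g)$ only depends on the germ of $g$ at $\infty$. By Lemma~\ref{lem:germ},
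\[ \phi(\Homeo(X)) = \phi(G_\beta[L_\beta \setminus C]) \]
for any compact open set $C \subseteq L_\beta$. This image is trivial by Lemma~\ref{lem:countable} if $\tau(\beta)$ is countable, by Theorem~\ref{th:dichotomy} if $\cf \beta > \omega$, and by Lemma~\ref{lem:singular}, with $\kappa = \abs{\tau(\beta)}$, otherwise.
\end{proof}

\section{Further remarks}

\begin{remark}\label{rem:literature}
The introduction of the arXiv version of \cite{BCMVVV} states, as a consequence of a theorem of Dow and Simon, that every countable group is a quotient of $\Homeo(\omega_1)$, and hence that this group is not strongly bounded. Corollary~\ref{cor:omega} and Theorem~\ref{th:bounded} show that this is not so. The theorem in question, as recalled in \cite{Gh2}, realises each countable group as a quotient of $\Homeo(K)$ for \emph{some} compact scattered space $K$ of Cantor--Bendixson height $\omega_1 + 1$, which need not be an ordinal. The main theorems of \cite{BCMVVV} do not concern $\omega_1$.
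\end{remark}

\begin{remark}
The final section of \cite{Gh1} indicates that the absence of metrisable quotients extends to all ordinals of uncountable cofinality. Some restriction is needed: $\Homeo(\omega_1 \cdot 3)$ permutes, continuously and nontrivially, the two points of rank $\omega_1$. Theorem~\ref{th:dichotomy} shows that the statement is correct for the powers of $\omega$ of uncountable cofinality.
\end{remark}

\begin{remark}\label{rem:open}
We were unable to remove two set-theoretic hypotheses. We do not know whether weakly inaccessible cardinals have to be excluded in the nonseparable case of Theorems~\ref{th:ac} and~\ref{th:amen}. Nor do we know whether Theorem~\ref{th:index} holds for all $\lambda < 2^{\aleph_1}$ when $\aleph_{\omega_1} \leq 2^{\aleph_0} < 2^{\aleph_1}$. Theorems~\ref{th:dichotomy}, \ref{th:bounded} and~\ref{th:all} involve no such hypothesis.
\end{remark}

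\appendix
\section{A convex set of weight continuum with no fixed point}\label{app:flow}

The next example shows that Theorem~\ref{th:amen} fails for $\lambda = 2^{\aleph_0}$, already for $X = \omega_1$. In view of its proof, so does Theorem~\ref{th:ac}.

\begin{proposition}
Let $X$ be an infinite ordinal of cardinality at most $2^{\aleph_0}$. Then $\Homeo(X)$ acts by affine homeomorphisms, without fixed point, on a nonempty compact convex set of weight at most $2^{\aleph_0}$.
\end{proposition}

\begin{proof}
Any permutation of the finite ordinals extends by the identity to a homeomorphism of $X$. Fix a free group $F$ of rank two in $\Sym(\Nat) \leq \Homeo(X)$. It has no fixed point in the metrisable compact convex set $\Prob(\partial F)$ of probability measures on its boundary. Let $\Omega$ be the set of all injections $\Nat \to X$, which has cardinality $2^{\aleph_0}$, and put
\[ Z = \left\{z \in \Prob(\partial F)^\Omega : z(w \circ \sigma^{-1}) = \sigma z(w) \text{ for all } w \in \Omega,\ \sigma \in F \right\}. \]
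This set is compact, convex and of weight at most $2^{\aleph_0}$. It is nonempty because $F$ acts freely on $\Omega$ by precomposition. The group $\Homeo(X)$ acts on $Z$ by $(gz)(w) = z(g^{-1} \circ w)$. If $\iota \in \Omega$ is the inclusion, then $(\sigma z)(\iota) = \sigma z(\iota)$ for all $\sigma \in F$. A fixed point $z$ would thus provide an $F$-invariant probability measure $z(\iota)$ on $\partial F$.
\end{proof}

\end{document}
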